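\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\M}{\mathsf M}
\newcommand{\N}{\mathsf N}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Wc}{W_{\square}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\tr}{\operatorname{tr}}

\title{Optimal Regularity Lemmas for Grapheurs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grapheurs are the limits of weighted graphs under convergence of random quotients. Levin and Chandrasekaran proved that every grapheur is within $O(n^{-1/2})$ of a graph with $n$ edges in their metric $\Wc$, and asked whether this rate is optimal. It is optimal for finite graphs, but we obtain a much faster rate by allowing the approximation to contain stars and a uniform component. We prove that every undirected grapheur is within $O(\log n/n)$ of a grapheur with $n$ vertices, and that this is optimal, including the logarithm. The upper bound replaces the vertices of small degree by fewer vertices that produce nearly the same fluctuations. The lower bound detects a third cumulant at all scales simultaneously. Finally, we show that the restriction to undirected grapheurs is necessary: for directed ones, the error can be as large as $n^{-3/4}/\log^2n$ up to a constant.
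\end{abstract}

\section{Introduction}
A regularity lemma says that a graph of any size has a small summary. When the features to be preserved are hubs and their connections, Levin and Chandrasekaran~\cite{LC} proposed to compare graphs through their random quotients, which are obtained by distributing the vertices at random among a few parts and adding up edge weights. Their limit objects, called \emph{grapheurs}, are the random probability measures on $[0,1]^2$ of the form
\begin{equation}\label{eq:grapheur}
\M=\sum_{i,j}E_{ij}\delta_{(T_i,T_j)}+\sum_i\big[\sigma_i(\delta_{T_i}\otimes\lambda)+\varsigma_i(\lambda\otimes\delta_{T_i})\big]+\theta\lambda^2+\vartheta\lambda_D ,
\end{equation}
which go back to Kallenberg~\cite{Kal}. The coefficients are deterministic, nonnegative and sum to one. The $T_i$ are iid uniform on $[0,1]$, and $\lambda,\lambda^2,\lambda_D$ are uniform on $[0,1]$, on the square, and on its diagonal. The terms represent edges, stars, and a uniform component. A finite graph $G$ of total weight one gives the grapheur $\M_G$ with $E=G$. Grapheurs are compared in the metric
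\[
\Wc(\M,\N)=\inf_{\text{couplings}}\ \sup_{I,J\subseteq[0,1]\text{ intervals}}\EE|\M(I\times J)-\N(I\times J)|.
\]
Finite graphs are dense in this metric~\cite[Thm.~1.5]{LC}. The quantitative form of this fact is the edge-based Szemer\'edi lemma~\cite[Thm.~1.7]{LC}: every grapheur is within $174/\sqrt n$ of a graph with $n$ edges, and hence with at most $2n$ vertices. In this paper we study how small a summary can be.

\subsection{Our Contributions}
Call an index $i$ a \emph{hub} of $\M$ if $T_i$ occurs in a nonzero term of~\eqref{eq:grapheur}. The hubs of $\M_G$ are the non-isolated vertices of $G$. Call $\M$ \emph{undirected} if $E=E^\top$ and $\sigma=\varsigma$; self-loops are allowed. Put
\[
\err_n(\M)=\inf\{\Wc(\M,\N):\ \N\text{ is a grapheur with at most $n$ hubs}\}.
\]
Throughout, $c,C>0$ are absolute constants that may change from line to line.

\subsubsection{Edge-Based Regularity (Section~\ref{sec:edge})}
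We first answer the question in~\cite[\S6]{LC} about the optimal rate for finite graphs. The argument is short, and it shows why a better rate requires other summaries.

\begin{proposition}\label{prop:edge}
Every grapheur is within $2/\sqrt n$ of a graph with at most $n$ edges. Conversely, $\Wc(\lambda^2,\M_G)\ge1/\sqrt{8n}$ whenever $G$ has at most $n$ edges or at most $n$ vertices.
\end{proposition}

\subsubsection{Hub-Based Regularity (Sections~\ref{sec:upper} and~\ref{sec:lower})}
The obstruction in Proposition~\ref{prop:edge} is a grapheur with no hubs at all, so it disappears when the summary is itself a grapheur. The obvious summary keeps the $n$ largest hubs and averages out the rest. This still has error of order $n^{-1/2}$, for example on a perfect matching with $2n$ vertices. Our main result improves the rate almost quadratically and determines it up to a constant.

\begin{theorem}\label{thm:main}
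The following hold for every $n\ge2$.
\begin{enumerate}[align=left,font=\emph]
\item[(Hub-based Szemer\'edi regularity)] For every undirected grapheur $\M$ there is an undirected grapheur $\N$ with at most $n$ hubs such that $\Wc(\M,\N)\le C\log n/n$.
\item[(Optimality)] There is an undirected grapheur $\M$ with $\err_n(\M)\ge c\log n/n$.
\end{enumerate}
\end{theorem}

Thus accuracy $\epsilon$ requires $\Theta(\epsilon^{-1}\log(1/\epsilon))$ hubs in the worst case, compared with the $O(\epsilon^{-2})$ provided by~\cite{LC}. One can retain the bound of $O(\epsilon^{-2})$ edges at the same time, see Section~\ref{sec:edge}. By~\cite[Prop.~3.2]{LC}, the $k$-vertex random quotients of $\M$ and $\N$ are within Wasserstein distance $Ck^2\log n/n$ for every $k$.

\subsubsection{Directed Grapheurs (Section~\ref{sec:directed})}
The rate in Theorem~\ref{thm:main} fails for directed grapheurs by a power of $n$.

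\begin{theorem}\label{thm:directed}
For every $n\ge2$, the supremum over all grapheurs satisfies
\[
c\,n^{-3/4}/\log^2n\le\sup_{\M}\err_n(\M)\le4n^{-1/2}.
\]
\end{theorem}

We do not determine the exponent in the directed case.

\subsection{Related Work}
\paragraph{Summaries for random quotients.}
Besides~\cite{LC}, the closest work is its sequel~\cite{LC2}. It extends the rate $n^{-1/2}$ to tensors and more general arrays in a related sampling metric, and obtains a generalization rate of $1/n$ for polynomial parameters. Theorem~\ref{thm:main} concerns the metric itself, so one summary serves all Lipschitz parameters.

\paragraph{Gaussian approximation.}
The grapheur of a perfect matching is a symmetrized empirical measure on the square. Gaussian couplings for empirical measures are due to Koml\'os, Major and Tusn\'ady~\cite{KMT} on the line and to Tusn\'ady~\cite{Tus} in the plane, and Beck~\cite{Beck} proved multivariate lower bounds by discrepancy methods. We need a coupling for arbitrary weighted edges that may share vertices. We construct it by the martingale embedding method of Eldan, Mikulincer and Zhai~\cite{EMZ}.

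\paragraph{Sparsification and discrepancy.}
Lemma~\ref{lem:leverage} builds on the log-determinant bound for online leverage scores of Cohen, Musco and Pachocki~\cite{CMP}. Lemma~\ref{lem:round} is a simple variant of iterated rounding~\cite{BF,Ban}. The test function in our lower bound is inspired by Hal\'asz's method for $L^1$ discrepancy~\cite{Hal} and by the two-parameter stochastic calculus of Wong and Zakai~\cite{WZ}.

\subsection{Notation and Preliminaries}
For a grapheur~\eqref{eq:grapheur}, let $A$ be $E$ with its diagonal set to zero, and put
\[
\ell_i=E_{ii},\qquad a_i=\sigma_i+\sum_jA_{ij},\qquad b_i=\varsigma_i+\sum_jA_{ji},\qquad d_i=a_i+\ell_i,\qquad\tau=\vartheta+\sum_i\ell_i .
\]
Then $\sum_id_i\le1$, and $(A,a,b,\ell,\tau)$ determines all the coefficients. Substituting $\delta_{T_i}=\lambda+\phi_i$, where $\phi_i$ is a centered random signed measure, gives
\begin{equation}\label{eq:hoeffding}
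\begin{aligned}
\M(I\times J)={}&(1-\tau)|I||J|+\tau|I\cap J|+\sum_i\big[a_i|J|\phi_i(I)+b_i|I|\phi_i(J)+\ell_i\phi_i(I\cap J)\big]\\
&+\sum_{i\ne j}A_{ij}\phi_i(I)\phi_j(J).
\end{aligned}
\end{equation}
We write $\|\cdot\|_F$ for the Frobenius norm, $\preceq$ for the semidefinite order, and $\|\cdot\|_{L^r}$ for moment norms of random variables. We use three standard inequalities.
\begin{enumerate}[(F1)]
\item If a matrix has trace norm at most one, then the $j$th singular value of its triangular truncation is at most $C/j$~\cite{GK}; see also~\cite[Eq.~(8.1)]{AP}.
\item If $X$ is a sum of functions each depending on at most two of a family of independent uniform elements of $\{1,2,3,4\}$, then $\|X\|_{L^r}\le Cr\|X\|_{L^2}$ for $r\ge2$, and $\|X\|_{L^2}\le C\|X\|_{L^1}$~\cite[Ch.~10]{OD}.
\item If the $\xi_i$ are independent standard Gaussians and $c_i$ is a function of $\xi_1,\dots,\xi_{i-1}$, then $\|\sum c_i\xi_i\|_{L^r}\le C\sqrt r\,\|(\sum c_i^2)^{1/2}\|_{L^r}$ for $r\ge2$~\cite{Dav}.
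\end{enumerate}

\section{Edge-Based Regularity}\label{sec:edge}
\begin{proof}[Proof (Proposition~\ref{prop:edge}).]
Sample as in~\cite[\S4.1]{LC}. That is, choose $n$ terms of~\eqref{eq:grapheur} independently according to their coefficients, and turn each into an edge of weight $1/n$, using new vertices for its uniform endpoints. Let $\hat A,\hat a,\hat b,\hat\ell,\hat\tau$ be the differences between the data of the resulting graph $G$ and those of $\M$. Using the same locations in both copies of~\eqref{eq:hoeffding} gives
\[
\Wc(\M,\M_G)\le\tfrac14|\hat\tau|+\tfrac12\big(\|\hat a\|_2+\|\hat b\|_2+\|\hat\ell\|_2\big)+\tfrac{\sqrt2}4\|\hat A\|_F .
\]
Each sample adds $1/n$ to at most one entry of each array. The old entries are estimated without bias, and each new entry is used once. Hence each of the four squared norms has expectation at most $1/n$. Also $\EE\hat\tau^2\le1/(4n)$, so the right side has expectation less than $2/\sqrt n$.

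Conversely, $\M_G([0,\frac12]\times[0,1])-\frac12=\frac12\sum_id_i\varepsilon_i$ with independent uniform signs $\varepsilon_i$. At most $n$ of the $d_i$ are nonzero, and they sum to one. The sharp Khintchine inequality~\cite{Sza} gives $\EE|\sum d_i\varepsilon_i|\ge\|d\|_2/\sqrt2\ge1/\sqrt{2n}$.
\end{proof}

If the sampled star and uniform terms are kept as such, then no vertices are created and the same upper bound holds. Applying this to the grapheur $\N$ of Theorem~\ref{thm:main} and symmetrizing gives accuracy $\epsilon$ with $O(\epsilon^{-1}\log(1/\epsilon))$ hubs and $O(\epsilon^{-2})$ nonzero coefficients.

\section{Hub-Based Regularity}\label{sec:upper}
This section proves the first part of Theorem~\ref{thm:main}. Section~\ref{sec:tools} states some facts from linear algebra, whose proofs are in Section~\ref{sec:missing1}. Section~\ref{sec:gauss} replaces the hubs of small degree by a Gaussian process, and Section~\ref{sec:remove} approximately reproduces that process with few hubs.

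\subsection{Comparing Covariances}\label{sec:tools}
We work in a Euclidean space of finite dimension $D$. For $B\succeq0$ with eigenvalues $\mu_r$, define
\[
\|Z\|_B^2=\sum_{r,s}\frac{Z_{rs}^2}{\mu_r+\mu_s},\qquad \mc E_B(v)=\int_0^\infty\langle v,(B+t\,\Id)^{-1}v\rangle^2\,dt ,
\]
where the matrix $Z$ is written in an orthonormal eigenbasis of $B$ and $0/0=0$. The first expression is the quadratic form of $(B\otimes\Id+\Id\otimes B)^{-1}$. It is therefore decreasing in $B$ and invariant under transposition of $Z$.

\begin{lemma}\label{lem:norm}
Let $B,\Sigma\succeq0$.
\begin{enumerate}
\item We have $\|\Sigma^{1/2}-B^{1/2}\|_F\le2\|\Sigma-B\|_B$.
\item We have $\|u\otimes v\|_B^2\le(\mc E_B(u)\mc E_B(v))^{1/2}$.
\item If $u,v$ are vector-valued functions on a measure space and $\int v\otimes v\preceq B$, then $\|\int u\otimes v\|_B^2\le\int\|u\|^2$.
\end{enumerate}
\end{lemma}

Call a set $\mc V$ of vectors \emph{$\kappa$-thin} if every finite measure $\rho$ on $\mc V$ satisfies
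\[
\log\det\Big(\Id+\int v\otimes v\,d\rho\Big)\le\kappa\sqrt{\rho(\mc V)} .
\]
It suffices to check finitely supported $\rho$. If $\mc V$ is $\kappa$-thin, then $t\mc V$ is $|t|\kappa$-thin, and the convex hull of $\pm\mc V$ is $\kappa$-thin by Jensen's inequality. Since $\log\det(\Id+\cdot)$ is subadditive, the sum of a $\kappa$-thin and a $\kappa'$-thin set is $\sqrt2(\kappa+\kappa')$-thin. The point of this notion is that the next bound does not depend on the mass of $\rho$.

\begin{lemma}\label{lem:leverage}
If $\rho$ is a finite measure on a $\kappa$-thin set and $\int v\otimes v\,d\rho\preceq B$, then $\int\mc E_B(v)\,d\rho\le8\kappa^2(1+\log D)$.
\end{lemma}

\begin{lemma}\label{lem:thin}
Let $\nu$ be a probability measure on a finite set $\mc Z$, let $x,y\colon\mc Z\to[0,1]$, and let $k$ be a positive semidefinite kernel on $[0,1]$ with $k(t,t)\le1$. The functions
\[
z\mapsto k(x(z),t)\,G([0,y(z)]),
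\]
where $t\in[0,1]$ and $G$ is a signed measure of total variation at most one, form a $C$-thin subset of $L^2(\nu)$.
\end{lemma}

\begin{lemma}\label{lem:round}
Let $Z_1,\dots,Z_m$ be nonzero vectors in a Hilbert space, let $p\in[0,1]^m$, and fix $k$ linear functionals on $\RR^m$. There is $y\in[0,1]^m$ on which the functionals take the same values as on $p$, which has at most $2k$ coordinates in $(0,1)$, and which satisfies $\|\sum_i(y_i-p_i)Z_i\|^2\le2\sum_ip_i\|Z_i\|^2$.
\end{lemma}

\subsection{Gaussian Approximation of Light Hubs}\label{sec:gauss}
Fix $0<\epsilon\le1/2$ and $K=\lceil1/\epsilon\rceil$. Let $\mc Z$ be the set of rectangles in $[0,1]^2$ with corners in $K^{-1}\mathbb Z^2$. Let $\M$ be undirected with finitely many hubs, divided into a \emph{heavy} set $\mc H$ and a \emph{light} set $\mc L$ so that
\begin{equation}\label{eq:split}
|\mc H|\le1/\epsilon,\qquad\max_{i\in\mc L}d_i\le\epsilon,\qquad\sum_{i\in\mc L}d_i\le1 .
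\end{equation}
In this subsection we also allow $\theta<0$. From now until the end of Section~\ref{sec:remove}, the indices $i,j,k$ range over $\mc L$ and $h,h'$ range over $\mc H$.

For signed measures $f,g$ on $[0,1]$, define functions on $\mc Z$ by
\[
(f\odot g)(I\times J)=f(I)g(J)+g(I)f(J),\qquad f^\cap(I\times J)=f(I\cap J).
\]
Put $G_i=a_i\lambda+\sum_hA_{ih}\phi_h$, which has total variation at most $3d_i$. By~\eqref{eq:hoeffding}, the restriction of $\M$ to $\mc Z$ is
\[
X=X_{\mc H}+\sum_i(\phi_i\odot G_i+\ell_i\phi_i^\cap)+\sum_{i<j}A_{ij}\,\phi_i\odot\phi_j ,
\]
where $X_{\mc H}$ depends only on $\tau$ and on the $T_h,a_h,\ell_h,A_{hh'}$. Let $q_i=\sum_jA_{ij}^2$ and $q=\sum_iq_i$, and define
\begin{equation}\label{eq:Y}
Y=X_{\mc H}+\sum_i(\xi_i\odot G_i+\ell_i\xi_i^\cap)+\sqrt q\,\Xi .
\end{equation}
Here the $\xi_i$ and $\Xi$ are centered Gaussian processes on the grid, independent of each other and of the $T_h$, with the covariances of $\phi_1$ and $\phi_1\odot\phi_2/\sqrt2$ respectively. Given the $T_h$, the vector $Y$ is Gaussian with the same mean and covariance as $X$.

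\begin{proposition}\label{prop:gauss}
For every probability measure $\nu$ on $\mc Z$ there is a coupling with $\EE\|X-Y\|_{L^2(\nu)}^2\le C\epsilon^2\log^2(1/\epsilon)$.
\end{proposition}

\begin{proof}
All vectors lie in $L^2(\nu)$, whose dimension is at most $(K+1)^4$. We write $\EE'$ for expectation given the $T_h$.

\paragraph{Martingale embedding:}
Let $\beta_i(t)$, $t\le0$, be independent stationary Brownian motions on $\RR/\mathbb Z$ with $\beta_i(0)=T_i$. Let $p_s$ be their heat kernel. The kernel $p_s(x-y)-1$ is positive semidefinite, with diagonal
\[
\varrho=\varrho(s)=2\sum_{r\ge1}e^{-2\pi^2r^2s}\le Cs^{-1/2}e^{-s}.
\]
At time $t=-s$, the conditional expectation of $\phi_i$ is the measure $\phi_i^s$ with density $p_s(\beta_i-\cdot)-1$. Its derivative with respect to $\beta_i$ is the measure
\[
\eta_i([x_1,x_2])=p_s(\beta_i-x_1)-p_s(\beta_i-x_2),\qquad\text{and}\qquad\EE\,\eta_i(I)^2\le4\varrho .
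\]
By It\^o's formula, $X-\EE'X=\sum_i\int_{-\infty}^0(V_i+\sum_jA_{ij}U_{ij})\,d\beta_i$, where
\[
V_i=\eta_i\odot G_i+\ell_i\eta_i^\cap,\qquad U_{ij}=\eta_i\odot\phi_j^s .
\]
Let $U$ have the common law of the $U_{ij}$, $i\neq j$. The covariance rate of this martingale and its mean are
\[
\Sigma=\sum_i\Big(V_i+\sum_jA_{ij}U_{ij}\Big)^{\otimes2},\qquad B=\EE'\Sigma=\sum_i\EE'V_i^{\otimes2}+q\,\EE'U^{\otimes2}.
\]
On an enlarged probability space, $X-\EE'X=\int\Sigma^{1/2}d\mathsf B$ for a standard Brownian motion $\mathsf B$ independent of the $T_h$. We realize $Y$ as $\EE'X+\int B^{1/2}d\mathsf B$, so that
\[
\EE\|X-Y\|^2=\int_0^\infty\EE\|\Sigma^{1/2}-B^{1/2}\|_F^2\,ds .
\]
The integrand is at most $2\EE\tr B\le C\varrho\sum_id_i^2\le C\epsilon\varrho$, so the range $s\le\epsilon^2$ contributes at most $C\epsilon^2$. Moreover $\int_{\epsilon^2}^\infty\varrho^2ds\le C\log(1/\epsilon)$. By Lemma~\ref{lem:norm}(1), it now suffices to prove for each $s$ that
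\begin{equation}\label{eq:goal}
\EE\|\Sigma-B\|_B^2\le C\Omega,\qquad\text{where }\ \Omega=\epsilon^2\varrho^2\log(1/\epsilon).
\end{equation}

\paragraph{Variance of the covariance rate:}
Expand each interval in terms of its two endpoints and apply Lemma~\ref{lem:thin} with the kernel $(p_s-1)/\varrho$, taking $G=\delta_0$ for the terms of $\eta_i^\cap$. This shows that all values of the $V_i$ lie in one $C\epsilon\varrho$-thin set, and all values of $U$ lie in a $C\varrho$-thin set. Lemma~\ref{lem:leverage} gives
\begin{equation}\label{eq:energy}
\sum_i\EE'\mc E_B(V_i)\le C\Omega,\qquad\epsilon^2q\,e_U\le C\Omega,\quad\text{where }e_U=\EE'\mc E_B(U).
\end{equation}
If $q=0$, all terms involving $U$ are absent. Note that $\sum_iq_i^2\le\epsilon^2q$, and that the light block $A_{\mc L}$ of $A$ has operator norm at most $\epsilon$.

We expand $\Sigma$ into four kinds of terms and bound their conditional variances in $\|\cdot\|_B$, using Lemma~\ref{lem:norm}(2). Recall that $U_{ij}$ is centered in $\beta_j$. Terms that are centered in each of their variables are orthogonal unless they involve the same set of variables.
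\begin{itemize}
\item The variance of $\sum_iV_i^{\otimes2}$ is at most $\sum_i\EE'\mc E_B(V_i)$.
\item The variance of $\sum_{i,j}A_{ij}^2U_{ij}^{\otimes2}$ is at most $4e_U\sum_iq_i^2$, since terms with disjoint index pairs are independent.
\item In $\sum_i\sum_{j\ne k}A_{ij}A_{ik}U_{ij}\otimes U_{ik}$, split each term into its average over $\beta_i$ and a remainder. The sum of the averages has variance at most $2\|A_{\mc L}^2\|_F^2e_U\le2\epsilon^2qe_U$. The sum of the remainders has variance at most $6e_U\sum_iq_i^2$.
\item Split $\sum_{i,j}A_{ij}U_{ij}\otimes V_i$, and likewise its transpose, in the same way. The sum of the remainders has variance at most $\sum_i(q_i^2e_U+\EE'\mc E_B(V_i))$.
\end{itemize}
By~\eqref{eq:energy}, each of these bounds is at most $C\Omega$. Only the averages in the last item remain.

Evaluate all the $V_i$ at one common uniform point $\beta$, write $\eta$ for the corresponding measure, and let $\EE_\beta$ average over this point. In the real trigonometric orthonormal basis, $\phi_j^s=\sum_ec_e\,e(\beta_j)\psi_e$, where $e$ ranges over the nonconstant basis functions, $\psi_e$ has density $e$, and $\sum_ec_e^2\le\varrho$. By orthogonality and the operator norm bound, the remaining variance is at most
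\[
\epsilon^2\sum_ec_e^2\,\mc T_e,\qquad\text{where }\ \mc T_e=\sum_i\big\|\EE_\beta[(\eta\odot\psi_e)\otimes V_i]\big\|_B^2 .
\]
It is enough to prove $\EE\mc T_e\le C\varrho\log(1/\epsilon)$. For this we use the randomness of the heavy locations.

\paragraph{Averaging over the heavy hubs:}
The vector $V_i$ depends linearly on the row $(a_i,\ell_i,(A_{ih})_h)$. Both $\mc T_e$ and the inequality $\sum_i\EE_\beta V_i^{\otimes2}\preceq B$ are unchanged by an orthogonal change of the index $i$. Choose an orthonormal basis of $\RR^{\mc L}$ that begins with a basis of the span of $(a_i)$ and $(\ell_i)$. Complete it with left singular vectors of the projection of $(A_{ih})$ off this span.

By Lemma~\ref{lem:norm}(3), the at most two initial vectors contribute $C\varrho$ to $\mc T_e$. The other nonzero vectors become
\[
\tilde V_r=\gamma_r\,\eta\odot g_r,\qquad g_r=\sum_hu_r(h)\phi_h ,
\]
where $\gamma_1\ge\gamma_2\ge\dots>0$ and the $u_r\in\RR^{\mc H}$ are deterministic and orthonormal. Fix $r$, and put
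\[
\zeta_t=\sum_hu_t(h)e(T_h),\qquad\hat\psi=\frac1r\sum_{t\le r}\zeta_tg_t=\frac1r\sum_{h,h'}\Pi_{hh'}\,e(T_h)\phi_{h'} ,
\]
where $\Pi$ is an orthogonal projection of rank $r$. For each interval $J$, the variable $\hat\psi(J)$ has mean $\psi_e(J)$ and variance at most $C\|\Pi\|_F^2/r^2=C/r$. Now write
\[
(\eta\odot\psi_e)\otimes\tilde V_r=\big(\eta\odot(\psi_e-\hat\psi)\big)\otimes\tilde V_r+\sum_{t\le r}\tilde V_t\otimes\frac{\gamma_r\zeta_t}{\gamma_tr}(\eta\odot g_r).
\]
Lemma~\ref{lem:norm}(3), applied to the first term and to the transpose of the second, gives
\[
\big\|\EE_\beta[(\eta\odot\psi_e)\otimes\tilde V_r]\big\|_B^2\le2\,\EE_\beta\|\eta\odot(\psi_e-\hat\psi)\|^2+\frac2{r^2}\sum_{t\le r}\zeta_t^2\,\EE_\beta\|\eta\odot g_r\|^2 .
\]
The variables $\zeta_t$ and $g_r(J)$ have bounded fourth moments, so the expectation of the right side is at most $C\varrho/r$. Summing over $r\le|\mc H|\le1/\epsilon$ proves the bound on $\EE\mc T_e$, and hence~\eqref{eq:goal}.
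\end{proof}

\subsection{Removing Light Hubs}\label{sec:remove}
In~\eqref{eq:Y} the light hubs matter only through second moments. We therefore keep a few of them and scale their weights by the square root of the usual importance weight.

\begin{proof}[Proof (Theorem~\ref{thm:main}, upper bound).]
We may assume $n\ge16$, and we set $\epsilon=8/n$. Averaging over all but finitely many of the locations moves an arbitrarily small amount of mass, so we may assume that $\M$ has finitely many hubs. Call a hub heavy if its degree $d$ exceeds $\epsilon$. Then~\eqref{eq:split} holds.

\paragraph{Choosing the hubs:}
Let $\mathbb T_K=K^{-1}\mathbb Z/\mathbb Z$ carry the uniform measure. With $\{\cdot\}$ denoting the fractional part, put
\[
F_i(t)=\sum_hA_{ih}\{T_h-t\},\qquad v_i=(a_i,\ell_i,F_i)\in\RR^2\oplus L^2(\mathbb T_K),\qquad\Gamma=\sum_iv_i^{\otimes2}.
\]
On grid intervals we have, almost surely,
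\begin{equation}\label{eq:GF}
G_i([t_1,t_2])=a_i(t_2-t_1)+F_i(t_2)-F_i(t_1).
\end{equation}
Let $p_i=d_i/\epsilon$. The vectors $v_i/d_i$ lie in a $C$-thin set, by Lemma~\ref{lem:thin} with the constant kernel and because the unit disc is $C$-thin. Since $d_i/\sqrt{p_i}\le\epsilon$, the vectors $v_i/\sqrt{p_i}$ lie in a $C\epsilon$-thin set. For $Z_i=v_i^{\otimes2}/p_i$, Lemmas~\ref{lem:norm}(2) and~\ref{lem:leverage} therefore give $\sum_ip_i\|Z_i\|_\Gamma^2\le C\epsilon^2\log(1/\epsilon)$.

Let $\alpha_i=a_i-\sum_hA_{ih}$. Apply Lemma~\ref{lem:round} to the $Z_i$ in the Hilbert norm $(\EE\|\cdot\|_\Gamma^2)^{1/2}$. Choose the $|\mc H|+4$ functionals so that $\sum y_i=\sum p_i$ and the deterministic numbers $w_i=\sqrt{y_i/p_i}$ satisfy
\begin{equation}\label{eq:constraints}
\sum_iw_i^2x_i=\sum_ix_i\qquad\text{for }x=(\ell_i),\ (\alpha_i),\ (\alpha_i^2),\text{ and }(A_{ih})_i\text{ for each }h .
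\end{equation}
Since $w_i\le(1+w_i^2)/2$, these vectors also satisfy
\begin{equation}\label{eq:mass}
\sum_iw_ix_i\le\sum_ix_i .
\end{equation}
At most $1/\epsilon+2(|\mc H|+4)$ of the $w_i$ are nonzero, and $w_id_i\le\epsilon$. By Lemma~\ref{lem:norm}(1), the matrix $\Gamma'=\sum_iw_i^2v_i^{\otimes2}$ satisfies
\begin{equation}\label{eq:roots}
\EE\|\Gamma'^{1/2}-\Gamma^{1/2}\|_F^2\le C\epsilon^2\log(1/\epsilon).
\end{equation}

\paragraph{Constructing the grapheur:}
Define symmetric data for a random signed measure $\M'$ through~\eqref{eq:hoeffding}. Keep $\tau,a_h,\ell_h,A_{hh'}$, and set
\[
a_i'=w_ia_i,\qquad\ell_i'=w_i\ell_i,\qquad A_{ih}'=w_iA_{ih}.
\]
To define the light block, number the light hubs so that $\alpha_i'=w_i\alpha_i$ decreases. Join hubs $2r-1$ and $2r$, in both directions, with weight $t\alpha_{2r}'$, where $t\in[0,1]$. For $t=1$, the squared Frobenius norm of this block is
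\[
q'=2\sum_r(\alpha_{2r}')^2\ge\sum_i(\alpha_i')^2-\epsilon^2=\sum_i\alpha_i^2-\epsilon^2\ge q-\epsilon^2 .
\]
Hence we can choose $t$ so that $|q'-q|\le\epsilon^2$.

The light star weights $\sigma_i'=\alpha_i'-\sum_jA_{ij}'$ are nonnegative by construction. By~\eqref{eq:mass}, we have $\sigma_h'\ge\sigma_h$ and $\vartheta'\ge\vartheta$, and~\eqref{eq:split} holds for $\M'$. Only $\theta'$ may be negative. With $s=\sum_i\sigma_i'$, comparing total masses gives
\[
\theta'=\theta+\Big(2\sum_i\alpha_i-\sum_{i,j}A_{ij}\Big)-\Big(\sum_i\alpha_i'+s\Big)\ge-s .
\]
Let $\mu=\sum_i\sigma_i'\phi_i$ and $\N=\M'+s^{-1}\mu\otimes\mu$, with $\N=\M'$ if $s=0$. The added term puts weight $\sigma_i'\sigma_j'/s$ on each light pair, removes the light stars, and adds $s$ to $\theta'$. Thus $\N$ is an undirected grapheur, and it has at most $4/\epsilon+8\le n$ hubs. For every rectangle $R$ we have $\EE|\N(R)-\M'(R)|\le s^{-1}\sum_i(\sigma_i')^2\le\epsilon$.

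\paragraph{Bounding the distance:}
Let $Y,Y'$ be the processes~\eqref{eq:Y} for $\M,\M'$, with the same $T_h$ and $\Xi$. Given the $T_h$, we can realize $\sum_i\xi_iv_i$ and $\sum_i\xi_i'w_iv_i$ as $\Gamma^{1/2}\xi$ and $\Gamma'^{1/2}\xi$. Here the coordinates of $\xi$ in an orthonormal basis are independent copies of $\xi_1$. For each interval $I$, the difference $(\Gamma^{1/2}-\Gamma'^{1/2})\xi(I)$ has expected squared norm at most $C\epsilon^2\log(1/\epsilon)$ by~\eqref{eq:roots}.

Shifting all the $T_h$ by $1/K$ modulo one preserves their law and conjugates $\Gamma,\Gamma'$ by a cyclic shift. The $L^2(\mathbb T_K)$ component of the difference therefore has the same second moment at every point. Together with~\eqref{eq:GF} and $|\sqrt q-\sqrt{q'}|\le\epsilon$, this gives $\EE|Y(R)-Y'(R)|^2\le C\epsilon^2\log(1/\epsilon)$ for all $R\in\mc Z$.

Apply Proposition~\ref{prop:gauss} to $\M$ and $\M'$ and glue the couplings. For every $\nu$ we obtain a coupling with
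\[
\sum_{R\in\mc Z}\nu(R)\,\EE|\M(R)-\N(R)|\le C\epsilon\log(1/\epsilon).
\]
The left side is bilinear and continuous in $\nu$ and in the coupling of the two bounded random vectors indexed by $\mc Z$. By the minimax theorem, a single coupling works for all $R\in\mc Z$. It extends to the measures by conditioning. Finally, any rectangle differs from a member of $\mc Z$ within four strips of width $1/K$, and each strip has expected mass at most $\epsilon$ under any grapheur. Hence $\Wc(\M,\N)\le C\epsilon\log(1/\epsilon)$.
\end{proof}

\subsection{Missing Proofs from Section~\ref{sec:upper}}\label{sec:missing1}
\begin{proof}[Proof (Lemma~\ref{lem:norm}).]
For the first claim, we may add a small multiple of $\Id$ to both matrices. Let $B_t=(1-t)B+t\Sigma$. The derivative $H$ of $B_t^{1/2}$ solves $B_t^{1/2}H+HB_t^{1/2}=\Sigma-B$. Therefore
\[
\|H\|_F\le\|\Sigma-B\|_{B_t}\le(1-t)^{-1/2}\|\Sigma-B\|_B ,
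\]
and we integrate over $t\in[0,1]$. The second claim follows from $\frac1{x+y}\le\int_0^\infty\frac{dt}{(x+t)(y+t)}$ and Cauchy--Schwarz. For the third, $\|\int u\otimes v\|_B\le\|\int u\otimes B^{-1/2}v\|_F$, with the inverse taken on the range of $B$. Since $\int(B^{-1/2}v)^{\otimes2}\preceq\Id$, Bessel's inequality applies to each coordinate of $u$.
\end{proof}

\begin{proof}[Proof (Lemma~\ref{lem:leverage}).]
Testing thinness on a point mass of size $\|v\|^{-2}$ shows that $\|v\|\le2\kappa$. Almost every $v$ is in the range of $B$, so $t\langle v,(B+t\,\Id)^{-1}v\rangle$ increases from $0$ to $\|v\|^2$. For $z>0$, let $t_v=t_v(z)$ be the time at which it equals $z$, with $t_v=\infty$ if there is none. Put $m(z)=\int t_v^{-1}d\rho$. Fubini's theorem gives
\[
\int\mc E_B(v)\,d\rho=\int_0^{4\kappa^2}2z\,m(z)\,dz,\qquad\text{while}\qquad z\,m(z)=\int_{t_v<\infty}\langle v,(B+t_v\Id)^{-1}v\rangle\,d\rho\le D .
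\]
For $k\in\mathbb Z$ let $C_k=\int_{t_v\ge2^k}t_v^{-1}v\otimes v\,d\rho\preceq2^{-k}B$. If $2^k\le t_v<2^{k+1}$, then $B+t_v\Id\succeq\frac12t_v(\Id+C_k)$. Using concavity of $\log\det$, telescoping, and thinness, we get
\[
z\,m(z)\le2\sum_k\tr\big[(\Id+C_k)^{-1}(C_k-C_{k+1})\big]\le2\log\det\Big(\Id+\int t_v^{-1}v\otimes v\,d\rho\Big)\le2\kappa\sqrt{m(z)} .
\]
Thus $z\,m(z)\le\min\{D,4\kappa^2/z\}$, and integrating proves the claim.
\end{proof}

\begin{proof}[Proof (Lemma~\ref{lem:thin}).]
By convexity it suffices to treat point masses $G=\delta_u$. Let $\rho$ put mass $\rho_r$ on $(t_r,u_r)$, with total mass $m$. Writing $k$ as a Gram kernel factors the matrix $\sqrt{\nu(z)}\,k(x(z),t_r)\sqrt{\rho_r}$ into two matrices of Frobenius norms at most $1$ and $\sqrt m$. Its trace norm is therefore at most $\sqrt m$. Deleting the entries with $u_r>y(z)$ is a triangular truncation, after sorting the rows and columns and inserting zero rows and columns. By (F1), the log-determinant in question is at most $\sum_{j\ge1}\log(1+Cm/j^2)\le C\sqrt m$.
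\end{proof}

\begin{proof}[Proof (Lemma~\ref{lem:round}).]
Start from $y=p$ and consider
\[
\Psi(y)=\Big\|\sum_i(y_i-p_i)Z_i\Big\|^2+2\sum_iy_i(1-y_i)\|Z_i\|^2 .
\]
Suppose $y$ has $f>2k$ coordinates in $(0,1)$. The Gram matrix of the corresponding vectors $Z_i/\|Z_i\|$ has trace $f$, so at least $f/2$ of its eigenvalues are at most $2$. Hence some $v\ne0$ supported on these coordinates annihilates the functionals and satisfies $\|\sum v_iZ_i\|^2\le2\sum v_i^2\|Z_i\|^2$. Then $\Psi$ is concave along $v$, so we can move $y$ along $\pm v$ to a point with one more integer coordinate and no larger value of $\Psi$. Repeating this proves the lemma.
\end{proof}

\section{Optimality of the Rate}\label{sec:lower}
We show that a perfect matching on $4n$ vertices is hard to approximate. A grapheur with $n$ hubs and the same second moments must have a larger third cumulant. This is visible at about $\log^2n$ rectangle shapes, and the errors at these shapes add in quadrature. Section~\ref{sec:cumulant} reduces the lower bound to the existence of a test function, which we construct in Section~\ref{sec:test}. Two routine lemmas are proved in Section~\ref{sec:missing2}.

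\subsection{Detecting a Third Cumulant}\label{sec:cumulant}
We begin with some statistics that $\Wc$ controls.

\begin{lemma}\label{lem:moments}
Suppose $\Wc(\M,\N)<\epsilon\le1/2$, and let primes refer to $\N$. Let $v$ be one of
\[
\|A\|_F,\qquad(\|A\|_F^2+\|a\|_2^2)^{1/2},\qquad\|x\|_2 ,
\]
where $x=\alpha(a+\ell)+\beta(b+\ell)$ for fixed $\alpha,\beta\in[-2,2]$. Then $v'\le C(v+\epsilon)$ and $|v'^2-v^2|\le C\epsilon(v+\epsilon)\log(1/\epsilon)$. In the third case, we also have $|\sum_ix_i'^3-\sum_ix_i^3|\le C\epsilon(v+\epsilon)^2\log^2(1/\epsilon)$.
\end{lemma}

Let $\chi$ interpolate the values $0,1,-4,6,-4,1,0$ linearly at $0,\frac16,\dots,1$, vanish elsewhere, and be rescaled so that $\int\chi^2=1$. It is a fourth difference of a hat function, so it is orthogonal to quadratics. A direct calculation gives $\int\chi^3>0$. For a $6$-adic interval $I$ with left endpoint $x_I$, put
\[
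\chi_I(x)=|I|^{-1/2}\chi\big((x-x_I)/|I|\big),\qquad\omega_I=|I|^{3/2}\chi_I' ,
\]
using right derivatives. The $\chi_I$ are orthonormal. The $\omega_I$ are orthogonal and bounded by $C$. If $I\subsetneq I'$, then $\int\chi_I\chi_{I'}^2=0$, and $\omega_{I'}$ has a constant value $\omega_{I'}(I)$ on $I$.

Fix a large integer $L$. Let $\mc R$ consist of the $6$-adic rectangles $R=I\times J\subseteq[0,\frac12)\times[\frac12,1)$ with $|I|=6^{-j}$ and $|J|=6^{-k}$ for some $1\le j,k\le L$. Put $\chi_R=\chi_I\otimes\chi_J$ and $\omega_R=\omega_I\otimes\omega_J$. On $\RR^{\mc R}$ define the norm
\[
\|z\|_*=\inf\Big\{\int|\Delta|:\ |R|^{3/2}z_R=\int\Delta\,\omega_R\text{ for all }R\in\mc R\Big\}\le e^{CL}\|z\|_2 .
\]
If $\Delta$ is the distribution function of a signed measure $\mu$ on the square, then $|R|^{3/2}\int\chi_R\,d\mu=\int\Delta\,\omega_R$. Given $m>0$, set $Z_\M=(\sqrt m\int\chi_R\,d\M)_{R\in\mc R}$. It follows that every $F$ that is $1$-Lipschitz for $\|\cdot\|_*$ satisfies
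\begin{equation}\label{eq:dual}
|\EE F(Z_\M)-\EE F(Z_\N)|\le\sqrt m\,\Wc(\M,\N).
\end{equation}
Let $\xi$ be a standard Gaussian vector in $\RR^{\mc R}$, and define
\[
\mc K(F)=\frac16\sum_{R_1,R_2,R_3}\Big(\int\chi_{R_1}\chi_{R_2}\chi_{R_3}\Big)\,\EE\,\partial_{R_1}\partial_{R_2}\partial_{R_3}F(\xi).
\]

\begin{proposition}\label{prop:test}
For all large $L$ there is an odd smooth function $F$ on $\RR^{\mc R}$ that is $1$-Lipschitz for $\|\cdot\|_*$, has partial derivatives of orders $1$ to $6$ bounded by $e^{CL}$, and satisfies $\mc K(F)\ge cL$.
\end{proposition}

\begin{lemma}\label{lem:edgeworth}
Let $\N$ be undirected with finitely many hubs, and put $\tilde A=\sqrt mA$ and $\tilde d=\sqrt md$. Suppose $\|\tilde d\|_2\le2$ and $\mu=\sum_i\tilde d_i^3\le1$. Then the function $F$ above satisfies
\[
\Big|\EE F(Z_\N)-\mc K(F)\sum_{i,j}\tilde A_{ij}^3\Big|\le e^{CL}\mu\Big(\mu^{1/3}+\big|\|\tilde A\|_F^2-1\big|\Big).
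\]
\end{lemma}

\begin{proof}[Proof (Theorem~\ref{thm:main}, lower bound).]
Since $\err_n$ decreases in $n$, we may assume that $n$ is large. Let $m=4n$, and let $\M$ be the perfect matching on $m$ vertices with weight $1/m$ in each direction. Let $\N$ have at most $n$ hubs. Averaging $\N$ with its transpose does not increase its distance to $\M$, so we may assume that $\N$ is undirected. We may also assume $\Wc(\M,\N)<\log m/m$.

By Lemma~\ref{lem:moments}, both grapheurs satisfy
\[
\|\tilde A\|_F^2,\ \|\tilde d\|_2^2=1+O(m^{-1/2}\log^2m),\qquad\mu\le Cm^{-1/2}\log^3m .
\]
For $\M$ we have $\sum\tilde A_{ij}^3=m^{-1/2}$. For $\N$, Cauchy--Schwarz gives
\[
\sum_{i,j}\tilde A_{ij}^3\ge\frac{\|\tilde A\|_F^4}{\sum_{i,j}\tilde A_{ij}}\ge\frac{\|\tilde A\|_F^4}{\sqrt n\,\|\tilde d\|_2}=(2-o(1))m^{-1/2}.
\]
Take $L=\lfloor c\log m\rfloor$ with $c$ so small that the error in Lemma~\ref{lem:edgeworth}, which is at most $e^{CL}m^{-2/3}\log^4m$, is $o(m^{-1/2})$. Then $\EE F(Z_\N)-\EE F(Z_\M)\ge cLm^{-1/2}$, and~\eqref{eq:dual} gives $\Wc(\M,\N)\ge c\log m/m$.
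\end{proof}

\subsection{Constructing the Test Function}\label{sec:test}
Let $g(t)=e^{-1/2}t-\sin t$. This function is odd and has bounded derivatives. At a standard Gaussian, $g'$ has mean zero and $g'''$ has mean $e^{-1/2}$. Fix a small absolute constant $\gamma\in(0,1)$. All rectangles below belong to $\mc R$. For $z\in\RR^{\mc R}$ and $R=I\times J$, put $s_R=\gamma g'(z_R)/L$ and
\begin{gather*}
p_R=\sum_{J'\supsetneq J}s_{I\times J'}\,\omega_{J'}(J),\qquad q_R=\sum_{I'\supsetneq I}s_{I'\times J}\,\omega_{I'}(I),\\
S_R=\sum_{I'\supsetneq I,\ J'\supsetneq J}s_{I'\times J'}\,\omega_{I'}(I)\omega_{J'}(J).
\end{gather*}
Note that $|p_R|,|q_R|\le C$. Define the odd function
\begin{equation}\label{eq:f}
f(z)=\sum_R|R|^{3/2}\Big[\frac\gamma L\cos(S_R)\,g(z_R)-\sin(S_R)\,p_Rq_Rz_R\Big].
\end{equation}
It is chosen so that the main part of its derivative consists of the martingale terms in a two-parameter It\^o expansion of the bounded function $\sin(\sum_Rs_R\omega_R)$.

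The $R$th summand of~\eqref{eq:f} is odd in $z_R$. Otherwise it depends only on the $z_{R'}$ with $R'\supsetneq R$, and it is even in each of them. Its only third derivatives with nonzero Gaussian mean are therefore $\partial_R\partial_{R'}^2$ with $R'\supseteq R$. Since $\int\chi_R\chi_{R'}^2=0$ for $R'\supsetneq R$, we obtain
\begin{equation}\label{eq:gain}
\mc K(f)=\frac{e^{-1/2}}6\Big(\int\chi^3\Big)^2\,\frac\gamma L\sum_R|R|\,\EE\cos S_R\ge cL .
\end{equation}
Here we used $\sum_R|R|=L^2/4$ and $\EE S_R^2\le C\gamma^2\le1$.

We next show that $f$ is Lipschitz on a set of very large Gaussian measure. Write $R\lhd R'$ if $R=I\times J$ is strictly contained in $R'$ and either $R'=I\times J'$ or $R'=I'\times J$. In these two cases put $t_{RR'}=q_R\omega_{J'}(J)$ and $t_{RR'}=p_R\omega_{I'}(I)$ respectively. For an array $y$, let
\[
\mc A[y]_{R'}=\sum_{R\subseteq R'}(|R|/|R'|)^{5/4}y_R ,
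\]
so that $\mc A[1]\le C$. For a point $x\in[0,\frac12)\times[\frac12,1)$ define
\begin{align*}
\Lambda_1&=\sum_R(s_R\cos S_R-p_Rq_R\sin S_R)\,\omega_R(x),\\
\Lambda_2&=\frac\gamma L\sum_{R'}\omega_{R'}(x)g''(z_{R'})\sum_{R\lhd R'}(|R|/|R'|)^{3/2}\,t_{RR'}\sin(S_R)\,z_R,\\
\Lambda_3&=\frac1L\sum_{R'\ni x}\mc A\big[(L^{-1}+|pq|)|z|\big]_{R'},\qquad
\Lambda_4=\frac1L\max_{\mc C}\sum_{R'\in\mc C}\mc A[1+z^2]_{R'} .
\end{align*}
Products of arrays are entrywise, and $\mc C$ ranges over the antichains, under inclusion, of rectangles containing $x$. Let $\Lambda(z)$ be the maximum of $|\Lambda_i|$ over $i$ and $x$. Then $\Lambda(-z)=\Lambda(z)$.

\begin{lemma}\label{lem:lip}
For all $z,\tilde z$ we have $|f(\tilde z)-f(z)|\le C(\Lambda(z)+\Lambda(\tilde z))\|\tilde z-z\|_*$.
\end{lemma}

\begin{proof}
Tildes denote values at $\tilde z$. Let $\delta=\tilde z-z$, and let $\Delta$ satisfy $|R|^{3/2}\delta_R=\int\Delta\,\omega_R$. In particular,
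\begin{equation}\label{eq:local}
|R|^{3/2}|\delta_R|\le C\int_R|\Delta| .
\end{equation}
First replace $\tilde S_R$ by $S_R$ in $f(\tilde z)$. Since $|\tilde S_R-S_R|\le CL^{-1}\sum_{R'\supseteq R}|\delta_{R'}|$, this changes the value by at most
\[
\frac CL\sum_{R'}|R'|^{3/2}|\delta_{R'}|\,\mc A\big[(L^{-1}+|\tilde p\tilde q|)|\tilde z|\big]_{R'}\le C\Lambda(\tilde z)\int|\Delta| .
\]
To expand the remaining difference, omit the index $R$ and write
\[
\tilde p\tilde q\tilde z-pqz=pq\,\delta+(z+\delta)\sum_{R'\rhd R}t_{RR'}(\tilde s_{R'}-s_{R'})+(\tilde p-p)(\tilde q-q)\tilde z .
\]
Linearize $g$ and $g'$ at $z$. The terms linear in $\delta$ add up to $\int\Delta\,(\Lambda_1-\Lambda_2)$, which is at most $2\Lambda(z)\int|\Delta|$ in absolute value.

Put $\bar\delta=\min\{1,|\delta|\}$ and $y=1+|z|+|\tilde z|$, so that $|\delta|\le y\bar\delta$. The linearization errors for $g$ and $g'$ are at most $Cy\bar\delta^2$. Also $|\tilde s-s|\le C\bar\delta/L$, and at most $2L$ rectangles $R'$ satisfy $R'\rhd R$. Hence the nonlinear terms in the $R$th bracket are at most
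\[
\frac CL\,y_R\Big[\bar\delta_R^2+\sum_{R'\rhd R}\big(y_{R'}\bar\delta_{R'}^2+\bar\delta_{R'}\bar\delta_R\big)\Big].
\]
Use $\bar\delta_{R'}\bar\delta_R\le(|R'|/|R|)^{1/4}\bar\delta_{R'}^2+(|R|/|R'|)^{1/4}\bar\delta_R^2$ and sum with weights $|R|^{3/2}$. The total is at most
\begin{equation}\label{eq:remainder}
\frac CL\sum_R|R|^{3/2}\bar\delta_R^2\,\mc A[y^2]_R=\frac CL\int_0^12t\sum_{R:\,|\delta_R|>t}|R|^{3/2}\mc A[y^2]_R\,dt .
\end{equation}
For any $R^*$, exchanging sums and summing a geometric series gives
\[
\sum_{R\subseteq R^*}|R|^{3/2}\mc A[y^2]_R\le C|R^*|^{3/2}\mc A[y^2]_{R^*}.
\]
Thus, up to a constant, we may restrict the inner sum in~\eqref{eq:remainder} to the maximal rectangles with $|\delta_R|>t$. These form an antichain, and they satisfy $|R|^{3/2}\le Ct^{-1}\int_R|\Delta|$ by~\eqref{eq:local}. By the definition of $\Lambda_4$, the inner sum is at most $Ct^{-1}L(\Lambda(z)+\Lambda(\tilde z))\int|\Delta|$. Integrating over $t$ and minimizing over $\Delta$ completes the proof.
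\end{proof}

\begin{lemma}\label{lem:Lambda}
We have $(\EE\Lambda(\xi)^L)^{1/L}\le C$.
\end{lemma}

\begin{proof}
Put $r=L$ and $z=\xi$. The $\Lambda_i$ are constant in $x$ on the cells of a grid with at most $6^{2L+2}$ cells. It therefore suffices to bound $\|\Lambda_i\|_{L^r}$ at a fixed $x$. We will use that a nonnegative variable $Y$ with $\EE e^Y\le e^{CL}$ has $\|Y\|_{L^{4r}}\le C'L$.

Let $R_{jk}$ be the rectangle with sides $6^{-j},6^{-k}$ that contains $x$. For a $6$-adic rectangle $\Theta\subseteq[0,1)^2$ of area $6^{-d}$, let $R_{jk}^\Theta$ be its image under the increasing affine map from $[0,1)^2$ onto $R_{jk}$. We omit the pairs $(j,k)$ for which this image is not in $\mc R$. The inner sums in $\Lambda_2,\Lambda_3,\Lambda_4$ are sums over $\Theta$ with weights at most $|\Theta|^{5/4}$, and $\sum_\Theta|\Theta|^{5/4}(1+d)^2\le C$. By Minkowski's inequality, it suffices to bound the contribution of each fixed $\Theta$, without its weight, by $C(1+d)^2$.

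For such a $\Theta$ the rectangles $R_{jk}^\Theta$ are distinct. Write $z_{jk},p_{jk},q_{jk}$ for the values on them, and set
\[
P_j=L^{-1/2}+\max_k|p_{jk}|,\qquad Q_k=L^{-1/2}+\max_j|q_{jk}| .
\]
For fixed $j$, the $p_{jk}$ are the partial sums of one sequence of independent centered variables bounded by $C/L$, up to $d$ further terms of that size. Hoeffding's maximal inequality gives $\EE\exp(cLP_j^2/(1+d)^2)\le2$. The $P_j$ depend on disjoint sets of coordinates, so they are independent. The same holds for the $Q_k$. Hence $\|P\|_2^2$ and $\|Q\|_2^2$ have $L^{4r}$ norms at most $C(1+d)^2$.

\paragraph{Bound on $\Lambda_1$:}
Take $\Theta$ to be the whole square. Interpolate the partial sums $\sum_{j'\le j,\,k'\le k}s_{R_{j'k'}}\omega_{R_{j'k'}}(x)$ bilinearly to $[0,L]^2$, and let $\Phi(u,v)$ be the sine of the interpolant. Then
\[
\Lambda_1=\sum_{j,k}\partial_u\partial_v\Phi(j-1,k-1),
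\]
with right derivatives. On the cell $[j-1,j]\times[k-1,k]$, the interpolant has first derivatives $O(P_j)$ and $O(Q_k)$, and mixed derivative $O(1/L)=O(P_jQ_k)$. Therefore
\[
|\partial_u^2\Phi|\le CP_j^2,\qquad|\partial_v^2\Phi|\le CQ_k^2,\qquad|\partial_u^2\partial_v^2\Phi|\le CP_j^2Q_k^2 .
\]
In each variable write $\partial=\nabla-\rho$, where $\nabla$ is the forward difference and $\rho$ is the second-order Taylor remainder. The sum of $\nabla_u\nabla_v\Phi$ telescopes to $O(1)$. The sum of $\rho_u\nabla_v\Phi$ over $k$ telescopes to $O(P_j^2)$, and symmetrically for $\nabla_u\rho_v\Phi$. Finally, $\rho_u\rho_v\Phi=O(P_j^2Q_k^2)$. Hence $|\Lambda_1|\le C(1+\|P\|_2^2)(1+\|Q\|_2^2)$, which has bounded $L^r$ norm.

\paragraph{Bound on $\Lambda_2$:}
The contribution of $\Theta$ has the form $\sum_{j,k}c_{jk}z_{jk}$. Here $|c_{jk}|\le C(P_j+Q_k)/L$, and $c_{jk}$ depends only on rectangles of larger area than $R_{jk}^\Theta$. Order the coordinates by decreasing area. Since $\sum c_{jk}^2\le C(\|P\|_2^2+\|Q\|_2^2)/L$, inequality (F3) bounds the $L^r$ norm by $C(1+d)$.

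\paragraph{Bounds on $\Lambda_3$ and $\Lambda_4$:}
The contribution of $\Theta$ to $\Lambda_3$ is at most
\[
\frac2L\sum_{j,k}P_jQ_k|z_{jk}|\le\frac2L\|P\|_2\|Q\|_2\Big(\sum_{j,k}z_{jk}^2\Big)^{1/2}.
\]
The last factor has $L^{4r}$ norm at most $CL$, so H\"older's inequality gives the required bound. For $\Lambda_4$, there are at most $4^L$ antichains in $\{1,\dots,L\}^2$, each with at most $L$ elements. Hence $\EE\exp(\frac14\max_{\mc C}\sum_{\mc C}z_{jk}^2)\le4^L2^{L/2}$, which suffices.
\end{proof}

\begin{proof}[Proof (Proposition~\ref{prop:test}).]
For a large constant $C_1$, let $\mc G=\{z:\Lambda(z)\le C_1\}$. This set is symmetric, and $\mathbb P(\xi\notin\mc G)\le(C/C_1)^L$ by Lemma~\ref{lem:Lambda}. By Lemma~\ref{lem:lip}, $f$ is $CC_1$-Lipschitz on $\mc G$. Extend it from $\mc G$ to $\RR^{\mc R}$ with the same constant, and let $f_1$ be the odd part of the extension. Then $f_1=f$ on $\mc G$, and both functions are bounded by $C_1e^{CL}\|z\|_2$.

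Gaussian integration by parts gives $\mc K(F)=\EE[F(\xi)H(\xi)]$, where $H$ is a combination of Hermite polynomials of degree exactly three and $\|H\|_{L^2}\le e^{CL}$. This formula extends $\mc K$ to $f_1$, and
\[
|\mc K(f)-\mc K(f_1)|\le C_1e^{CL}(C/C_1)^{L/4}.
\]
Fix $C_1$ so that the right side tends to zero. The function $f_2(z)=\EE f_1((z+\xi)/\sqrt2)$ is odd, smooth and $CC_1$-Lipschitz. Its derivatives of orders $1$ to $6$ are at most $e^{CL}$, and $\mc K(f_2)=2^{-3/2}\mc K(f_1)$. By~\eqref{eq:gain}, a constant multiple of $f_2$ has all the required properties.
\end{proof}

\subsection{Missing Proofs from Section~\ref{sec:lower}}\label{sec:missing2}
\begin{proof}[Proof (Lemma~\ref{lem:moments}).]
Let $u=1_{[0,1/4]}-\frac14$, $h_1=1_{[0,1/4]}-1_{[1/4,1/2]}$ and $h_2=1_{[1/2,3/4]}-1_{[3/4,1]}$. In the three cases use the test functions
\[
h_1\otimes h_2,\qquad h_1\otimes1_{[1/2,1]},\qquad\alpha\,u\otimes1+\beta\,1\otimes u .
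\]
Let $X,X'$ be their centered integrals against $\M,\N$. By~\eqref{eq:hoeffding}, $\EE X^2$ equals $v^2/4$, $v^2/8$ and $3v^2/16$ respectively. In the third case $X=\sum_ix_iu(T_i)$, so $\EE X^3=\frac3{32}\sum_ix_i^3$.

There is a coupling with $\EE|X-X'|\le C\epsilon$. By (F2), it follows that $v'\le C(v+\epsilon)$, and that $|X|,|X'|\le C(v+\epsilon)\log(1/\epsilon)$ outside an event of probability $\epsilon^3$. Both variables are always bounded by $C$. Factoring $X^2-X'^2$ and $X^3-X'^3$ now gives the remaining claims.
\end{proof}

\begin{proof}[Proof (Lemma~\ref{lem:edgeworth}).]
In this proof $O(\cdot)$ hides factors $e^{CL}$. Let $u=(\chi_I)_I$ and $v=(\chi_J)_J$ collect the functions on the left and right halves of $[0,1]$. They have mean zero and disjoint supports, so
\[
Z_\N=\sum_{i\in S}X_i,\qquad X_i=u(T_i)\otimes Y_i,\qquad Y_i=\sum_j\tilde A_{ij}v(T_j),
\]
where $S=\{i:T_i<1/2\}$. Let $\EE'$ denote expectation given $S$ and $(T_j)_{j\notin S}$. Conditionally, the $X_i$ are independent, centered and of size $O(\tilde d_i)$. Their sum has covariance $\Sigma=\Id\otimes2\sum_{i\in S}Y_iY_i^\top$.

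Replace the $X_i$ one at a time by Gaussians with the same conditional covariances. Let $Z^{(i)}$ be the hybrid sum with its $i$th term omitted. Since $F$ is odd, it has mean zero at the final Gaussian sum. Taylor's theorem gives
\[
\EE'F(Z_\N)=\frac16\sum_{i\in S}\big\langle\EE'\nabla^3F(Z^{(i)}),\,\EE'X_i^{\otimes3}\big\rangle+O\Big(\sum_i\tilde d_i^4\Big).
\]
The same replacement applied to $\nabla^3F$, followed by interpolation between the two Gaussian covariances, gives
\[
\EE'\nabla^3F(Z^{(i)})=\EE\nabla^3F(\xi)+O(\tilde d_i+\mu+\|\Sigma-\Id\|_F).
\]
We have $\tilde d_i\le\mu^{1/3}$ and $\EE\Sigma=\|\tilde A\|_F^2\,\Id$. Changing one location $T_j$ changes $\Sigma$ by $O(\tilde d_j^2+\sum_i\tilde A_{ij}\tilde d_i)=O(\mu^{1/3}\tilde d_j)$. The Efron--Stein inequality therefore gives $\EE\|\Sigma-\EE\Sigma\|_F=O(\mu^{1/3})$. Finally, $T_i$ is independent of $Y_i$, and $Y_i$ is a sum of independent centered vectors. Hence $\EE\sum_iX_i^{\otimes3}$ has entries $(\sum_{i,j}\tilde A_{ij}^3)\int\chi_{R_1}\chi_{R_2}\chi_{R_3}$. Taking expectations proves the lemma.
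\end{proof}

\section{Directed Grapheurs}\label{sec:directed}
In Section~\ref{sec:remove} we replaced the light edges by a matching. For directed graphs, the difference between out-degree and in-degree obeys a conservation law, and this can force an approximation to use many more vertices.

\begin{proof}[Proof (Theorem~\ref{thm:directed}).]
The upper bound follows from Proposition~\ref{prop:edge} with $\lfloor n/2\rfloor$ edges.

For the lower bound, let $D$ be a large integer, $H=D^3$, and $w=1/(H(D+1))$. Let $\M$ come from $H$ disjoint directed paths $v_0\to\dots\to v_D$. Give $v_t\to v_{t+1}$ weight $w(1-t/D)$, and put a loop of weight $1/(2H)$ at $v_0$. The total weight is one. For any grapheur define
\[
y=\frac2{D+1}(b+\ell),\qquad r=a-b-y .
\]
In $\M$, the vector $r$ vanishes at the initial vertices and is $O(D^{-5})$ at the other $D^4$ vertices. Thus $\M$ satisfies
\[
\|r\|_2\le CD^{-3},\qquad\|a\|_2^2=\|A\|_F^2\le CD^{-4},\qquad\|b+\ell\|_2^2\asymp D^{-3},\qquad\|b+\ell\|_3^3\le CD^{-6}.
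\]
Suppose that $\N$ has at most $n$ hubs and $\Wc(\M,\N)<D^{-3}/\log^2D$. From now on all data refer to $\N$. Lemma~\ref{lem:moments} gives
\begin{equation}\label{eq:directed}
\|r\|_2\le CD^{-3},\qquad\|a\|_2^2-\|A\|_F^2=o(D^{-5}),\qquad\|y\|_2^2\ge cD^{-5},\qquad\|y\|_3^3\le CD^{-9}.
\end{equation}
Let $\psi(t)=t^2-(t-t_0)_+^2$ for $t\ge0$, where $t_0=C_0D^{-4}$. Since $\psi(t)\ge t^2-t^3/t_0$, a large constant $C_0$ ensures $\sum_i\psi(y_i)\ge cD^{-5}$.

Both $\psi(t)$ and $t^2-\psi(t)$ are convex, nondecreasing and zero at the origin, so they are superadditive. Apply this to the rows of $A$ for the second function and to the columns for the first. We get
\[
\sum_i\psi(a_i)\le\sum_{i,j}\psi(A_{ij})+\|a\|_2^2-\|A\|_F^2\le\sum_j\psi(b_j)+o(D^{-5}).
\]
On the other hand, $\psi$ is $2t_0$-Lipschitz, so $\psi(a_i)\ge\psi(b_i)+\psi(y_i)-2t_0|r_i|$. Combining these inequalities with~\eqref{eq:directed} yields
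\[
cD^{-5}\le o(D^{-5})+2t_0\sqrt n\,\|r\|_2\le o(D^{-5})+C\sqrt n\,D^{-7}.
\]
Hence $n\ge cD^4$. Given $n\ge2$, take $D=\lceil Cn^{1/4}\rceil$ with $C$ large. Then no such $\N$ exists, so $\err_n(\M)\ge D^{-3}/\log^2D$.
\end{proof}

\section{Conclusions and Future Directions}
The worst-case error of approximating a grapheur by a graph with $n$ edges is of order $n^{-1/2}$. For an undirected grapheur and a summary with $n$ hubs, it is of order $\log n/n$. For directed grapheurs the latter rate is unattainable. Two questions remain open.
\begin{enumerate}[font=\textbf,align=left]
\item[(The directed exponent)] Theorem~\ref{thm:directed} places it between $1/2$ and $3/4$. Is it $3/4$?
\item[(Summaries from samples)] Our construction reads the whole graph. How many sampled edges are needed to find an $n$-hub summary of accuracy $O(\log n/n)$? Combining Proposition~\ref{prop:edge} with Theorem~\ref{thm:main} shows that $O(n^2/\log^2n)$ suffice for this expected accuracy in the undirected case.
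\end{enumerate}

\end{document}
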